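\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\E}{{\rm E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}

\title{A short proof of the Chung--Peng theorem on bipartite decompositions of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\tau(G)$ be the least number of complete bipartite graphs into which the edges of a graph $G$ can be partitioned. Chung and Peng proved that for constant $p\le 1/2$, a random graph $G$ in $G(n,p)$ asymptotically almost surely has $\tau(G)\ge n-c(\log_{1/p}n)^{3+\epsilon}$ for any fixed $c,\epsilon>0$. We give a short proof based on one lemma about disjoint unions of sets. It yields the sharper estimate $\tau(G)=n-\Theta(\log n)$ for every constant $0<p<1$.
\end{abstract}

\section{Introduction}
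The {\it bipartition number} $\tau(G)$ of a graph $G$ is the smallest size of a partition of $E(G)$ into edge sets of complete bipartite graphs. Its study goes back to Graham and Pollak \cite{gp}, who showed in 1971 that $\tau(K_n)=n-1$.

Suppose $G$ has $n$ vertices and independence number $\alpha(G)$. Assigning each edge to an endpoint outside a fixed largest independent set splits the edges into at most $n-\alpha(G)$ stars, so
\begin{equation}\label{eq:star}
\tau(G)\le n-\alpha(G).
\end{equation}
According to \cite{krw}, Erd\H{o}s expected equality for almost all graphs. Chung and Peng \cite{cp} showed that \eqref{eq:star} is typically tight up to a polylogarithmic error.

\begin{theorem}[Chung and Peng]\label{t:cp}
Fix $0<p\le 1/2$ and $c,\epsilon>0$. Then $G\in G(n,p)$ asymptotically almost surely satisfies
\[
n-c(\log_{1/p}n)^{3+\epsilon}\le\tau(G)\le n-(2+o(1))\log_{1/(1-p)}n .
\]
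\end{theorem}

We will give a short proof of the following statement, which contains Theorem \ref{t:cp} because $\log n=o((\log_{1/p}n)^{3+\epsilon})$.

\begin{theorem}\label{t:main}
For each fixed $0<p<1$ there is a constant $C$ such that $G\in G(n,p)$ asymptotically almost surely satisfies
\[
n-C\log n\le\tau(G)\le n-(2+o(1))\log_{1/(1-p)}n .
\]
\end{theorem}

Alon \cite{alon} refuted the conjecture of Erd\H{o}s, and he determined the order of $n-\tau(G)$ when $p$ is below a small constant. Bohman and Hofstad \cite{bh} proved that equality in \eqref{eq:star} does hold asymptotically almost surely for constant $p<p_0\approx0.312$. With a more involved argument using the van den Berg--Kesten--Reimer inequality, they obtained the lower bound of Theorem \ref{t:main} for all constant $p<1/2$. These results do not include $p=1/2$, where to our knowledge the bound of \cite{cp} had not been improved. For that case, Alon, Bohman and Huang \cite{abh} proved $\tau(G)\le n-(1+c)\alpha(G)$ for some $c>0$, and asked whether $\tau(G)=n-O(\alpha(G))$. Theorem \ref{t:main} answers this question, which is repeated in \cite{bh}, in the affirmative.

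Our outline is that of Chung and Peng. They introduced the {\it strong bipartition number} $\tau'(G)$, which is defined like $\tau(G)$ except that stars may not be used. (It is $0$ if $G$ has no edges, and $\infty$ if there is no such partition.) The reduction from $\tau$ to $\tau'$ is theirs, as is the plan of fixing the smaller side of each bipartite graph, applying a concentration inequality and taking a union bound. We phrase the intermediate result as an exponential probability bound, following Alon \cite{alon}.

The simplification is in the step where the smaller sides are fixed. In \cite{cp} these sets are sorted by size, and the covered and uncovered edges are estimated class by class, through nine lemmas and several case distinctions. Peng's work on hypergraphs \cite{peng} also sorts by size, and it uses disjointness, as we will, to limit the effect of a single edge. We instead measure the Hamming distance from the random graph to the family of decomposable graphs. This distance is automatically concentrated, and Harris's inequality bounds its mean for sets of all sizes at once.

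Section \ref{sec2} lists the four classical results that we quote. Section \ref{sec3} contains the lemma on disjoint unions, and Section \ref{sec4} applies it to $\tau'$. Theorem \ref{t:main} is deduced in Section \ref{sec5}, and we close with some remarks in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}
Throughout, $0<p<1$ is fixed, $q=1-p$, and logarithms without a base are natural. We write $G[U]$ for the subgraph induced on $U$, $K_{A,B}$ for the complete bipartite graph with sides $A$ and $B$, $\sqcup$ for disjoint union and $\triangle$ for symmetric difference. A {\it $p$-random subset} $R$ of a finite set $\Omega$ contains each element independently with probability $p$. An event determined by $R$ is {\it decreasing} if it remains true when elements are removed from $R$.

We need the inequalities of Chernoff, Harris and McDiarmid.

\begin{theorem}[see {\cite[Theorem 2.1]{jlr}}]\label{t:chernoff}
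A binomial random variable $Z$ with mean $\mu$ satisfies $\Pr(Z\le\mu/2)\le e^{-\mu/8}$.
\end{theorem}

\begin{theorem}[\cite{harris}]\label{t:harris}
Decreasing events $D_1,\ldots,D_j$ for a $p$-random subset satisfy $\Pr(D_1\cap\cdots\cap D_j)\ge\Pr(D_1)\cdots\Pr(D_j)$.
\end{theorem}

\begin{theorem}[\cite{mcd}]\label{t:mcd}
Let $R$ be a $p$-random subset of an $N$-element set $\Omega$. Suppose $f\colon2^\Omega\to\mathbb R$ changes by at most $1$ when one element is added or removed. Then for $\lambda>0$,
\[
\Pr\bigl(f(R)\le\E(f(R))-\lambda\bigr)\le e^{-2\lambda^2/N}.
\]
\end{theorem}

The next result is used only for the upper bound, exactly as in \cite{cp}.

\begin{theorem}[\cite{gm}]\label{t:alpha}
For $G\in G(n,p)$, asymptotically almost surely $\alpha(G)=(2+o(1))\log_{1/q}n$.
\end{theorem}

\section{Disjoint unions from a given family of subsets}\label{sec3}

\begin{lemma}\label{l:union}
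For each $r>0$ there is $\delta=\delta(p,r)>0$ with the following property. Let $\Omega$ be a set of $N\ge1$ elements, and let $\cS$ be a family of at most $rN$ subsets of $\Omega$, each of size at least $2$. Then a $p$-random subset $R$ of $\Omega$ is a union of pairwise disjoint members of $\cS$ with probability at most $e^{-\delta N}$.
\end{lemma}

\noindent
{\bf Proof:} Let $\cF$ be the family of all such unions, including the empty set, and put
\[
f(R)=\min_{F\in\cF}|R\,\triangle\,F| .
\]
Call an element $x$ {\it stranded} if $x\in R$ and every $S\in\cS$ containing $x$ satisfies $|S\setminus R|\ge q|S|/4$. Let $T$ be the set of stranded elements. Finally, let
\[
\gamma=\inf_{s\ge2}\bigl(1-e^{-qs/16}\bigr)^s ,
\]
where $s$ runs over the integers. The terms lie in $(0,1)$ and tend to $1$, so $0<\gamma<1$.

\medskip\noindent
{\bf Claim 1:} $f(R)\ge q|T|/4$ for every $R$.

\noindent
{\it Proof of Claim 1:} Let $F=S_1\sqcup\cdots\sqcup S_j$ with $S_i\in\cS$. For each $i$ we have $|S_i\setminus R|\ge q|S_i\cap T|/4$: this is trivial if $S_i$ misses $T$, and otherwise it follows from the definition of a stranded element. Summing over the disjoint sets $S_i$ gives $|F\setminus R|\ge q|T\cap F|/4$. Also $|R\setminus F|\ge|T\setminus F|$, since $T\subseteq R$. Adding these inequalities gives $|R\,\triangle\,F|\ge q|T|/4$.

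\medskip\noindent
{\bf Claim 2:} $\E(|T|)\ge p\gamma^rN$.

\noindent
{\it Proof of Claim 2:} Fix $x\in\Omega$ and condition on $x\in R$. If $x\in S\in\cS$, then $|S\setminus R|$ is binomial with mean $q(|S|-1)\ge q|S|/2$. By Theorem \ref{t:chernoff},
\[
\Pr\bigl(|S\setminus R|\ge q|S|/4 \bigm| x\in R\bigr)\ge1-e^{-q|S|/16}\ge\gamma^{1/|S|}.
\]
These events are decreasing in the $p$-random subset $R\setminus\{x\}$ of $\Omega\setminus\{x\}$, so Theorem \ref{t:harris} gives
\[
\Pr(x\in T)\ge p\gamma^{w(x)},\qquad\textrm{where}\quad w(x)=\sum_{S\in\cS\colon x\in S}\frac1{|S|}.
\]
Since $\sum_xw(x)=|\cS|\le rN$ and $t\mapsto\gamma^t$ is convex and decreasing, we get $\E(|T|)\ge p\sum_x\gamma^{w(x)}\ge p\gamma^rN$.

\medskip
By the two claims, $\E(f(R))\ge pq\gamma^rN/4$. Adding or removing one element changes the distance $f$ by at most $1$. Theorem \ref{t:mcd} with $\lambda=pq\gamma^rN/4$ therefore gives
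\[
\Pr(R\in\cF)=\Pr(f(R)=0)\le e^{-\delta N},
\]
where $\delta=(pq\gamma^r)^2/8$. \hfill$\square$

\section{A bound for the strong bipartition number}\label{sec4}
Only the case $r=1$ of the following theorem is needed for Theorem \ref{t:main}.

\begin{theorem}\label{t:strong}
For each positive integer $r$ there is $a=a(p,r)>0$ such that, for all sufficiently large $u$, a random graph $H\in G(u,p)$ satisfies
\[
\Pr\bigl(\tau'(H)\le ru\bigr)\le e^{-au^2}.
\]
\end{theorem}

\noindent
{\bf Proof:} Let $U=V(H)$. If $\tau'(H)\le ru$, then we can write
\begin{equation}\label{eq:dec}
E(H)=\bigsqcup_{i=1}^mE(K_{A_i,B_i}),\qquad m\le ru,\quad 2\le|A_i|\le|B_i|.
\end{equation}
Here $\sum_i|A_i|^2\le\sum_i|A_i||B_i|\le u^2$, so $\sum_i|A_i|\le\sqrt{ru^3}$ by the Cauchy--Schwarz inequality. The list $(A_1,\ldots,A_m)$ is determined by the set $\{(i,v)\colon v\in A_i\}$, which consists of at most $\sqrt{ru^3}$ out of $ru^2$ possible pairs. Hence at most $(ru^2+1)^{\sqrt{ru^3}}$ lists can occur.

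Fix one such list. The edge set $E(H)$ is a $p$-random subset of $\Omega=\binom U2$, a set of size $N=\binom u2$. The family
\[
\cS=\bigl\{E(K_{A_i,\{v\}})\colon1\le i\le m,\ v\in U\setminus A_i\bigr\}
\]
depends only on the list. It consists of at most $ru(u-1)=2rN$ subsets of $\Omega$, each of size at least $2$. If \eqref{eq:dec} holds for some $B_1,\ldots,B_m$, then $E(H)$ is the disjoint union of the members of $\cS$ given by the pairs $(i,v)$ with $v\in B_i$. By Lemma \ref{l:union}, this has probability at most $e^{-\delta N}$ with $\delta=\delta(p,2r)$. Summing over all lists, we obtain
\begin{equation}\label{eq:bound}
\Pr\bigl(\tau'(H)\le ru\bigr)\le(ru^2+1)^{\sqrt{ru^3}}\,e^{-\delta\binom u2}.
\end{equation}
The first factor is $e^{o(u^2)}$, so we may take $a=\delta/4$. \hfill$\square$

\section{Proof of Theorem \ref{t:main}}\label{sec5}
The upper bound is \eqref{eq:star} combined with Theorem \ref{t:alpha}.

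For the lower bound, take $a=a(p,1)$ from Theorem \ref{t:strong} and put $k=\lceil(2/a)\log n\rceil$. Suppose $\tau(G)\le n-k$. Then there is a minimal set $U\subseteq V(G)$ with
\[
\tau(G[U])\le|U|-k,
\]
and necessarily $|U|\ge k$. Consider an optimal partition of $E(G[U])$. If it contained a star with center $v$, then deleting $v$ would remove that star and leave every other part complete bipartite or edgeless. This would give $\tau(G[U\setminus\{v\}])\le|U|-1-k$, contrary to minimality. So the partition contains no star, and $\tau'(G[U])\le|U|$.

For each fixed set $U$ of size $u$, the graph $G[U]$ is distributed as $G(u,p)$. By Theorem \ref{t:strong}, for large $n$,
\[
\Pr\bigl(\tau(G)\le n-k\bigr)\le\sum_{u=k}^n\binom nu e^{-au^2}\le\sum_{u\ge k}\bigl(ne^{-ak}\bigr)^u\le\sum_{u\ge k}n^{-u}=o(1).
\]
Thus asymptotically almost surely $\tau(G)\ge n-k+1\ge n-(2/a)\log n$. This proves Theorem \ref{t:main} with $C=2/a$, and with it Theorem \ref{t:cp}. \hfill$\square$

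\section{Problems and remarks}\label{sec6}
Chung and Peng showed that $\tau'(G)\ge1.0001n$ asymptotically almost surely for constant $p\le1/2$, and they asked for a better bound. Theorem \ref{t:strong} replaces $1.0001$ by any constant, and the proof gives a little more. Inequality \eqref{eq:bound} holds for all $r\ge1$ and $u\ge2$ with $\delta=(pq)^2\gamma^{4r}/8$. Take $u=n$ and $r=\lfloor\frac1{16}\log_{1/\gamma}n\rfloor$, so that $\gamma^{4r}\ge n^{-1/4}$. The right side of \eqref{eq:bound} is then $\exp\bigl(O((n\log n)^{3/2})-\Omega(n^{7/4})\bigr)$. Hence $G\in G(n,p)$ asymptotically almost surely has $\tau'(G)=\Omega(n\log n)$.

We have made no attempt to optimize $C$, and for $p<p_0$ the result of \cite{bh} is much more precise. Our method does not address the following question.

\medskip\noindent
{\bf Problem 1:} For $G\in G(n,1/2)$, does $(n-\tau(G))/\log_2n$ converge in probability to a constant, and if so, to which one?

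\medskip\noindent
By \cite{abh}, such a constant would have to be greater than $2$.

\begin{thebibliography}{99}
\bibitem{alon} N.~Alon, Bipartite decomposition of random graphs, {\it J.~Combin.~Theory Ser.~B}, {\bf 113} (2015), 220--235.
\bibitem{abh} N.~Alon, T.~Bohman and H.~Huang, More on the bipartite decomposition of random graphs, {\it J.~Graph Theory}, {\bf 84} (2017), 45--52.
\bibitem{bh} T.~Bohman and J.~Hofstad, A critical probability for biclique partition of $G_{n,p}$, arXiv:2206.13490.
\bibitem{cp} F.~Chung and X.~Peng, Decomposition of random graphs into complete bipartite graphs, arXiv:1402.0860.
\bibitem{gp} R.~L.~Graham and H.~O.~Pollak, On the addressing problem for loop switching, {\it Bell Syst.~Tech.~J.}, {\bf 50} (1971), 2495--2519.
\bibitem{gm} G.~R.~Grimmett and C.~J.~H.~McDiarmid, On colouring random graphs, {\it Math.~Proc.~Cambridge Philos.~Soc.}, {\bf 77} (1975), 313--324.
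\bibitem{harris} T.~E.~Harris, A lower bound for the critical probability in a certain percolation process, {\it Proc.~Cambridge Philos.~Soc.}, {\bf 56} (1960), 13--20.
\bibitem{jlr} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, {\it Random Graphs}, Wiley, New York, 2000.
\bibitem{krw} T.~Kratzke, B.~Reznick and D.~West, Eigensharp graphs: Decomposition into complete bipartite subgraphs, {\it Trans.~Amer.~Math.~Soc.}, {\bf 308} (1988), 637--653.
\bibitem{mcd} C.~McDiarmid, On the method of bounded differences, {\it Surveys in Combinatorics, 1989}, Cambridge University Press, (1989), 148--188.
\bibitem{peng} X.~Peng, On the decomposition of random hypergraphs, arXiv:1510.04814.
\end{thebibliography}
\end{document}
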